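# An exact Landau criterion for the supersonic flow of polaron polaritons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-phonon calculation has predicted that slow light can carry a single impurity through a condensate above Landau's critical velocity without friction. We prove that the supersonic flow persists for all times in the many-body problem, with any number of phonons, any number of polaritons and at nonzero temperature. We assume repulsive interactions, a single far-detuned probe mode, and a light shift $U$ that dominates the interaction and thermal energies. The host need not be superfluid. At polariton fraction $x$ the critical velocity is $\sqrt{2U/[m(1-x)]}$, and this value is sharp. It lies a factor $\sqrt2$ below the one-phonon threshold for a single polariton, and exceeds that threshold for $x>1/2$. Spontaneous emission is treated separately and obeys a bound that vanishes with increasing detuning at fixed $U$.

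---

An impurity that crosses a superfluid faster than the speed of sound $c_{\rm s}$ is slowed down by the phonons it emits. Landau's explanation [1] rests on energy and momentum conservation, and the resulting friction has been observed with stirring lasers and atomic impurities [2–4]. Below the threshold, persistent motion is established beyond perturbation theory. Lychkovskiy bounded the velocity that one subcritical impurity can lose at zero temperature [5], and Hinrichs and Lampart proved that the subsonic Fröhlich polaron is stable at any coupling [6].

Light offers a way past this threshold. Under electromagnetically induced transparency a photon travels as a dark-state polariton [7], whose matter component is an impurity that can form a polaron [8,9]. Nielsen, Camacho-Guardian, Bruun and Pohl [10] found that the light shift $U$ of the control field adds to the cost of phonon emission and raises the critical velocity to $2\sqrt{U/m}$. Their theory describes one polariton at zero temperature, to second order in the impurity interaction and with at most one phonon. The ladder approximation [9] reaches stronger coupling, again for one polariton. A related gap protects spin ensembles and matter waves in cavities [11–13], where atomic motion has been analyzed without collisions or in mean-field theory [13–15]. These approaches leave open whether supersonic flow survives higher-order processes, thermal excitations and other polaritons. Any of these, however slow, could eventually stop it.

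Here, we show that the flow survives all three. We derive bounds on the impurity velocity and on the depletion of the polariton that hold at every time and for macroscopic systems. They make no use of Bogoliubov theory, condensation or an expansion in the interaction. They also determine the critical velocity, which differs from the one-phonon value.

We consider $N$ bosonic atoms of mass $m$ and density $n$ in a periodic box of side $L$, and set $\hbar=k_{\rm B}=1$. A probe mode with wave vector $\mathbf p$ couples the host state $|b\rangle$ to an excited state $|e\rangle$, which has detuning $\Delta<0$ and decay rate $\gamma$. A control field with wave vector $\mathbf k_{\rm cl}$ and Rabi frequency $\Omega$ couples $|e\rangle$ to the impurity state $|c\rangle$. Each impurity thus receives the recoil $\mathbf q=\mathbf p-\mathbf k_{\rm cl}=m\mathbf v$. There are $M=xN$ polaritons and $N_b=N-M$ host atoms.

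We take the limit in which the threshold of Ref. [10] was derived, namely large detuning and small photon fraction. Eliminating the excited state and the photon then gives [16]

$$
\hat H=\sum_{j}\frac{\hat{\mathbf p}_j^2}{2m}+\hat V+UM\hat\kappa,\qquad
\hat\kappa=1-\frac{\hat S^+\hat S^-}{M(N_b+1)},\tag{1}
$$

with $U\simeq\Omega^2/|\Delta|$ and $\hat S^+=(\hat S^-)^\dagger=\sum_j e^{i\mathbf q\cdot\mathbf r_j}|c\rangle\langle b|_j$. The interaction $\hat V$ is a sum of repulsive pair potentials $V_{bb},V_{bc},V_{cc}\ge0$. All bounds below are exact for Eq. (1), and we return to spontaneous emission at the end.

The depletion $\kappa=\langle\hat\kappa\rangle$ lies between 0 and 1 and measures how much of the excitation has left the dark state. For $M=1$, $1-\kappa$ is the survival probability of the polariton. The flow is characterized by $\bar{\mathbf v}$, the mean momentum of an impurity minus that of a host atom, divided by $m$. This is the velocity seen in time of flight, and is distinct from the optical group velocity.

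Initially, $M$ dark-state polaritons are written into a gas at temperature $T\ge0$. The state is $\hat\rho_0\propto(\hat S^+)^M\hat\rho_T(\hat S^-)^M$, where $\hat\rho_T$ is the Gibbs state of $N$ interacting host atoms. It has $\kappa=0$ and $\bar{\mathbf v}=\mathbf v$. We write its energy as $N\varepsilon+Mmv^2/2$, so that $\varepsilon$ is the internal energy per atom, and define

$$
v_{\rm c}=\sqrt{\frac{2U}{m(1-x)}},\qquad u=\frac{v}{v_{\rm c}},\qquad h=\frac{1-u^2}{1+u^2}.\tag{2}
$$

A finite-size factor $1+O(1/N_b)$ in $v_{\rm c}$ is kept in Ref. [16].

Our main result is that for $v<v_{\rm c}$ and $N_b\ge100$,

$$
\kappa(t)\le\zeta,\qquad|\bar{\mathbf v}(t)-\mathbf v|\le1.1\,v_{\rm c}\,\zeta\qquad\text{for all }t,\tag{3}
$$

where

$$
\zeta=\min\left\{\frac{\varepsilon}{xU(1-u^2)},\ \frac{w+4\varepsilon/h}{hU}\right\}.\tag{4}
$$

The first entry is suited to a finite polariton fraction, while the second reaches down to a single polariton. The energy

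$$
w=\mu+\frac{\delta E}{M}+T\left[1+\ln\left(1+\frac ZM\right)\right],\qquad Z=\left(1+L\sqrt{\frac{3mT}{2\pi h}}\right)^3,\tag{5}
$$

bounds what the host can release per impurity. Here $\mu=[F(N)-F(N_b)]/M$ is the chemical potential obtained from the free energy $F$ of the host, and $\delta E$ is the change in interaction energy on writing the polaritons.

Whenever $\zeta<1$, the asymptotic damping rate of the polariton and the time-averaged drag force therefore vanish. For one polariton in a weakly interacting condensate at $T=0$, the Born approximation gives $\varepsilon\simeq mc_{\rm s}^2/2$ and $w\simeq mc_{\rm s}^2a/a_{\rm B}$, where $a$ and $a_{\rm B}$ are the impurity and host scattering lengths. Hence $\zeta=O(c_{\rm s}^2/v_{\rm c}^2)$ at fixed $u$ and $a/a_{\rm B}$, which establishes the effect of Ref. [10] to all orders.

At $T>0$, $\zeta$ stays finite in the thermodynamic limit at fixed $x$, and grows only as $(T/U)\ln(1/x)$ for small $x$. The flow then persists even if the gas thermalizes completely. The first bound in Eq. (4) holds equally for a normal Bose gas or a Fermi gas, where a bare impurity has no critical velocity at all.

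To see the origin of Eq. (3), we remove the recoil from the impurity momenta and pass to the center-of-mass frame. The conserved energy becomes

$$
\tilde H=\hat K+\hat V+\mathbf v\cdot\hat{\mathbf Y}+UM\hat\kappa,\tag{6}
$$

where $\hat K$ is the remaining kinetic energy and $\langle\hat{\mathbf Y}\rangle=mM(1-x)(\bar{\mathbf v}-\mathbf v)$. Friction makes the third term negative and so releases energy. The central step is to show that the impurities cannot slow down without both acquiring kinetic energy $\langle\hat K\rangle$ and leaving the dark state. Every state obeys [16]

$$
v_{\rm c}^2\,|\langle\hat{\mathbf Y}\rangle|^2\le4\,\langle\hat K\rangle\,UM\kappa .\tag{7}
$$

As in Ref. [5], we combine energy conservation with the positivity of $\hat V$. Equation (7) then gives $(1-u^2)UM\kappa\le N\varepsilon$, which is the first bound. The second follows from a weighted form of Eq. (7) and the conservation of entropy.

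The velocity in Eq. (2) cannot be improved. For $u<1$ the ground state of $\tilde H$ obeys Eq. (3) and thus carries the flow. For $u>1$, the ground state of a large system instead satisfies [16]

$$
1-\kappa\le\frac{E_{\rm pol}+2u\sqrt{2\varepsilon_0U}}{(u^2-1)\,U},\tag{8}
$$

where $E_{\rm pol}$ is the polaron energy without light and $N\varepsilon_0$ is the ground-state energy of the $N_b$ host atoms. When $U$ dominates the atomic energies, $\kappa$ therefore switches from 0 to 1 at $v=v_{\rm c}$, and the impurities come to rest. Like Landau's argument, this establishes an energetic instability and does not give its rate.

For $x\to0$, $v_{\rm c}$ is smaller than the threshold of Ref. [10] by a factor $\sqrt2$. One energetic phonon can absorb at most half of the impurity's kinetic energy as a net saving, whereas many soft phonons can take up its momentum almost for free [16]. Between the two velocities the flow is at best metastable. For $x>1/2$, on the other hand, $v_{\rm c}$ exceeds $2\sqrt{U/m}$ at the same control field, because the probe photons raise the gap to $U/(1-x)$. At $x=1/2$, the condition $v=v_{\rm c}$ coincides with the point at which the collisionless dispersion of Ref. [14] becomes flat.

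As an illustration, consider $^{23}$Na with $n=0.8\times10^{14}\,{\rm cm}^{-3}$, $\Omega=2\gamma$ and $\Delta=-200\gamma$, as in Ref. [10], so that $U\simeq2\pi\times98$ kHz. Take $x=1/2$, $T=0$ and a common scattering length of 55 Bohr radii, giving $\varepsilon\simeq2\pi\times0.64$ kHz. Counterpropagating beams produce $v\simeq59\,{\rm mm/s}\simeq12c_{\rm s}$, while $v_{\rm c}\simeq82$ mm/s. Equation (4) gives $\zeta\simeq0.03$, and the velocity stays within 5% of its initial value. At $T=1.5\,\mu$K, above the condensation temperature, $\Omega=10\gamma$ gives $\zeta\lesssim0.04$.

Spontaneous emission acts only on the depleted component. The probability that any photon has been scattered by time $t$ obeys [16]

$$
P(t)\le2\gamma\,\frac{\Omega^2}{\Delta^2}\,\zeta\,M\,t .\tag{9}
$$

The rate per polariton is below $2\times10^2\,{\rm s}^{-1}$ in the first example and decreases as $1/|\Delta|$ at fixed $U$. We do not bound the heating that follows many such events. Equation (1) also omits scattering into other photon modes, which Ref. [10] estimated to be small for one polariton. For many polaritons it presupposes a geometry that selects one mode, such as a low-loss ring resonator.

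Supersonic polariton flow thus rests on an energy inequality that requires neither weak coupling nor a superfluid host. This suggests using collective light shifts to sustain currents in normal and strongly correlated gases. Natural next steps are the decay rate just above $v_{\rm c}$ and the extension to multimode pulses.

**References**

1. L. Landau, Phys. Rev. **60**, 356 (1941).
2. C. Raman *et al.*, Phys. Rev. Lett. **83**, 2502 (1999).
3. A. P. Chikkatur *et al.*, Phys. Rev. Lett. **85**, 483 (2000).
4. S. Kim, Y. Kim, S. Jang, and J. W. Park, arXiv:2610.07944.
5. O. Lychkovskiy, Phys. Rev. A **91**, 040101(R) (2015).
6. B. Hinrichs and J. Lampart, arXiv:2311.05361.
7. M. Fleischhauer and M. D. Lukin, Phys. Rev. Lett. **84**, 5094 (2000); Phys. Rev. A **65**, 022314 (2002).
8. F. Grusdt and M. Fleischhauer, Phys. Rev. Lett. **116**, 053602 (2016).
9. A. Camacho-Guardian, K. K. Nielsen, T. Pohl, and G. M. Bruun, Phys. Rev. Research **2**, 023102 (2020).
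10. K. K. Nielsen, A. Camacho-Guardian, G. M. Bruun, and T. Pohl, Phys. Rev. Lett. **125**, 035301 (2020).
11. Z. Kurucz, J. H. Wesenberg, and K. Mølmer, Phys. Rev. A **83**, 053852 (2011).
12. M. A. Norcia *et al.*, Science **361**, 259 (2018).
13. C. Luo *et al.*, Science **384**, 551 (2024).
14. H. Zhang, A. Chu, C. Luo, J. K. Thompson, and A. M. Rey, arXiv:2504.17078.
15. S. Ostermann, H.-W. Lau, H. Ritsch, and F. Mivehvar, arXiv:1807.03316.
16. See the Supplemental Material below.
17. F. Reiter and A. S. Sørensen, Phys. Rev. A **85**, 032111 (2012).
18. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Sec. 7.21.

---

# Supplemental Material

## SI. The Hamiltonian

We take $1\le M\le N-1$, wave vectors compatible with the box, and even, bounded pair potentials. Hard cores are discussed in Sec. SVI. A unitary transformation absorbs the factors $e^{i\mathbf p\cdot\mathbf r_j}$ and $e^{i\mathbf q\cdot\mathbf r_j}$ into the states $|e\rangle_j$ and $|c\rangle_j$. With $S_{\sigma\sigma'}=\sum_j|\sigma\rangle\langle\sigma'|_j$, the optical part of the Hamiltonian of Ref. [10] for one probe mode $\alpha$ reads

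$$
H_{\rm opt}=\epsilon_p\,\alpha^\dagger\alpha+(\Delta-i\gamma)S_{ee}+\frac{g}{L^{3/2}}(\alpha S_{eb}+\alpha^\dagger S_{be})+\Omega(S_{ec}+S_{ce}).\tag{S1}
$$

Here $g$ is the probe coupling, and $\epsilon_p=c(p-p_0)$ is the photon energy measured from two-photon resonance.

The slow states contain $M$ impurities, no excited atom and no photon. To second order in $\Omega$ their effective Hamiltonian is $-\Omega^2S_{ce}H_1^{-1}S_{ec}$ [17], where $H_1$ is Eq. (S1) at $\Omega=0$, restricted to states with one photon or one excited atom. This step neglects atomic kinetic and interaction energies against the optical ones. It is appropriate for $\Omega\ll|\Delta|\sqrt{1-x}$ and $\Omega\ll g\sqrt n\,(1-x)$. It drops scattering into the far-removed excited branch, as does the derivation of the threshold in Ref. [10].

On states with $N_b+1$ host atoms and no excited atom, $S_{be}S_{eb}=N_b+1$. Hence $R=S_{eb}/\sqrt{N_b+1}$ is an isometry on these states. Its range couples to the photon with strength $G=g\sqrt{(N_b+1)/L^3}$, and the orthogonal complement does not couple. Inverting a $2\times2$ matrix gives the excited-state block

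$$
(H_1^{-1})_{ee}=\frac{1-RR^\dagger}{\Delta-i\gamma}+\frac{\epsilon_p\,RR^\dagger}{(\Delta-i\gamma)\epsilon_p-G^2}.\tag{S2}
$$

On the slow states, $S_{ce}S_{ec}=M$ and $S_{be}S_{ec}=S_{bc}=S^-$. Therefore $S_{ce}(1-RR^\dagger)S_{ec}=M\hat\kappa$. This shows $\hat\kappa\ge0$, while $\hat\kappa\le1$ follows from $S^+S^-\ge0$. To first order in $\epsilon_p$ we obtain

$$
H_{\rm eff}=\left(1-\frac{i\gamma}{|\Delta|}\right)UM\hat\kappa+v_{\rm g}(p-p_0)M(1-\hat\kappa),\tag{S3}
$$

with $U=\Omega^2|\Delta|/(\Delta^2+\gamma^2)$ and group velocity $v_{\rm g}=c\,\Omega^2/G^2$.

Up to a constant, the last term only replaces $U$ by $U-v_{\rm g}(p-p_0)$ in the Hermitian part, and we set $p=p_0$. Adding the atomic energies to the Hermitian part gives Eq. (1). The anti-Hermitian part is treated in Sec. SVII.

## SII. The conserved energy

Let $n_j=|c\rangle\langle c|_j$ and $\sigma_j^+=(\sigma_j^-)^\dagger=|c\rangle\langle b|_j$. After the transformation, $S^\pm=\sum_j\sigma_j^\pm$. The physical momentum is $\mathbf p_j=\boldsymbol\pi_j+\mathbf q\,n_j$, where $\boldsymbol\pi_j=-i\nabla_j$ commutes with all internal operators. We define

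$$
K_c=\sum_j\frac{n_j\boldsymbol\pi_j^2}{2m},\qquad K_b=\sum_j\frac{(1-n_j)\boldsymbol\pi_j^2}{2m},\qquad\mathbf Y=\sum_j(n_j-x)\boldsymbol\pi_j ,\tag{S4}
$$

and $K=K_b+K_c$. Using $\sum_j(n_j-x)^2=M(1-x)$, we find

$$
\tilde H\equiv\sum_j\frac{(\mathbf p_j-x\mathbf q)^2}{2m}+V+UM\hat\kappa-M(1-x)\frac{mv^2}2=K+V+\mathbf v\cdot\mathbf Y+UM\hat\kappa .\tag{S5}
$$

This differs from $H$ by a constant and a multiple of the total momentum, so it is conserved. The relative velocity is

$$
\bar{\mathbf v}=\frac1m\sum_j\left\langle\left(\frac{n_j}{M}-\frac{1-n_j}{N_b}\right)\mathbf p_j\right\rangle=\mathbf v+\frac{\langle\mathbf Y\rangle}{mM(1-x)} .\tag{S6}
$$

The initial state is the product of the spatial state $\rho_T$ and the symmetric Dicke state with $M$ impurities. In the latter, $S^+S^-=M(N_b+1)$ and $\langle n_j\rangle=x$. Initially we thus have $\kappa=0$ and $\langle\mathbf Y\rangle=0$, and at all times

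$$
\langle\tilde H\rangle=N\varepsilon=E_T+\delta E ,\tag{S7}
$$

where $E_T$ is the energy of $\rho_T$. The critical velocity including its finite-size factor is

$$
v_{\rm c}^2=\frac{2U}{m(1-x)\phi},\qquad\phi=\left(1+\frac2N\right)\left(1+\frac1{N_b}\right).\tag{S8}
$$

We use this value in $u$ and $h$ from now on.

## SIII. Relating the flow to the depletion

We now prove Eq. (7) in a weighted form. Let $D=M(N_b+1)-S^+S^-=M(N_b+1)\hat\kappa$, and introduce

$$
C_j=(N_b+1)n_j-\sigma_j^+S^-,\qquad B_j=(M+1)(1-n_j)-\sigma_j^-S^+ .\tag{S9}
$$

These satisfy $C_j=n_jC_j$ and $B_j=(1-n_j)B_j$. Since $S^-$ leaves $N_b+1$ host atoms,

$$
\sum_jC_j^\dagger C_j=(N_b+1)^2M-2(N_b+1)S^+S^-+S^+\sum_j(1-n_j)\,S^-=(N_b+1)D .\tag{S10}
$$

Exchanging the roles of $b$ and $c$ and using $S^-S^+=S^+S^-+N_b-M$ gives

$$
\sum_jB_j^\dagger B_j=(M+1)\left[(M+1)N_b-S^-S^+\right]=(M+1)D .\tag{S11}
$$

Separating the contribution of atom $j$ to $S^\pm$, we also have

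$$
C_j-B_j=N(n_j-x)-\sum_{i\ne j}(\sigma_j^+\sigma_i^--\sigma_j^-\sigma_i^+).\tag{S12}
$$

The last sum is anti-Hermitian and commutes with $\boldsymbol\pi_j$. Let $\pi_j^\parallel$ be the component along $\langle\mathbf Y\rangle$. Then

$$
N|\langle\mathbf Y\rangle|={\rm Re}\sum_j\left\langle\pi_j^\parallel n_jC_j-\pi_j^\parallel(1-n_j)B_j\right\rangle .\tag{S13}
$$

The Cauchy–Schwarz inequality together with Eqs. (S10) and (S11) yields, for any pure or mixed state,

$$
N|\langle\mathbf Y\rangle|\le\sqrt{2m\langle D\rangle}\left[\sqrt{(N_b+1)\langle K_c\rangle}+\sqrt{(M+1)\langle K_b\rangle}\right].\tag{S14}
$$

For weights $\lambda_b,\lambda_c>0$ we put

$$
\mathcal K=\langle\lambda_cK_c+\lambda_bK_b\rangle,\quad\mathcal G=UM\kappa,\quad y=\frac{M+1}{N+2},\quad s^2=\frac{1-y}{\lambda_c}+\frac y{\lambda_b}.\tag{S15}
$$

A second application of Cauchy–Schwarz bounds the bracket in Eq. (S14) by $s\sqrt{(N+2)\mathcal K}$. Inserting $\langle D\rangle=(N_b+1)\mathcal G/U$ and Eq. (S8), we arrive at

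$$
v_{\rm c}\,|\langle\mathbf Y\rangle|\le2s\sqrt{\mathcal K\mathcal G}.\tag{S16}
$$

Equation (7) is the case $\lambda_b=\lambda_c=s=1$. Below we also use $y\le2x$.

## SIV. Persistence of the flow

Suppose that for some weights and some constant $\mathcal W$,

$$
\mathcal K+\mathcal G+\mathbf v\cdot\langle\mathbf Y\rangle\le\mathcal W,\qquad r\equiv us<1 .\tag{S17}
$$

By Eq. (S16), $\mathcal K+\mathcal G-2r\sqrt{\mathcal{KG}}\le\mathcal W$. The left side is at least $(1-r^2)\mathcal G$, and also at least $2(1-r)\sqrt{\mathcal{KG}}$. With Eqs. (S6), (S8) and (S16) this gives

$$
\kappa\le\zeta'\equiv\frac{\mathcal W}{MU(1-r^2)},\qquad|\bar{\mathbf v}-\mathbf v|\le\frac{s(1+r)}2\,\phi\,v_{\rm c}\,\zeta' .\tag{S18}
$$

The same holds if $s$ is replaced by an upper bound with $us<1$. It remains to establish Eq. (S17) in two ways.

For the first bound we take $\lambda_b=\lambda_c=1$. Equation (S7) and $V\ge0$ give Eq. (S17) with $\mathcal W=N\varepsilon$ and $r=u$. This is the first entry of Eq. (4), with $s(1+r)/2\le1$.

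For the second bound we must avoid discarding the entire energy of the host. Let $H_b$ be $K_b$ plus the interaction among host atoms, and let $H'=H_b+(h/3)K_c$. The Hilbert space is the product of the bosonic spaces of $N_b$ host atoms and $M$ impurities, and $H'$ does not couple the two factors. The Gibbs variational principle therefore gives

$$
\langle H'\rangle_t\ge T\,\mathcal S(\rho_t)+F(N_b)-T\ln Z_M ,\tag{S19}
$$

where $\mathcal S$ is the von Neumann entropy and $Z_M$ is the partition function of $M$ free bosons with energies $hk^2/6m$. At $T=0$, Eq. (S19) just states that $H_b$ is bounded below by its ground-state energy.

Let $b_{\mathbf k}=e^{-hk^2/6mT}\le1$. Comparing the sum with a Gaussian integral gives $\sum_{\mathbf k}b_{\mathbf k}\le Z$, with $Z$ from Eq. (5). For $0<z<1$ we have $Z_M\le z^{-M}\prod_{\mathbf k}(1-zb_{\mathbf k})^{-1}$. The choice $z=M/(M+Z)$ then yields

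$$
\ln Z_M\le M\ln\frac1z+\frac{zZ}{1-z}=M\left[1+\ln\left(1+\frac ZM\right)\right].\tag{S20}
$$

Unitary evolution conserves the entropy, so $T\mathcal S(\rho_t)=E_T-F(N)$. Equations (S7), (S19) and (S20) combine to

$$
\langle H'\rangle_t\ge N\varepsilon-Mw .\tag{S21}
$$

At $t=0$ the left side is at most $N\varepsilon$, which shows that $w\ge0$.

We now choose $\lambda_c=1-h/3$ and $1/\lambda_b=1+h/(2y)$. Repulsion implies $K+V\ge\lambda_cK_c+H'$ and $H'\ge K_b$. Applying the latter to a fraction $\lambda_b$ of $H'$, and Eq. (S21) to the remainder, we get

$$
\langle K+V\rangle_t\ge\mathcal K+(1-\lambda_b)(N\varepsilon-Mw).\tag{S22}
$$

Since $\lambda_b\le4x/h$, Eq. (S7) gives Eq. (S17) with $\mathcal W=M(w+4\varepsilon/h)$.

Moreover, $1/\lambda_c\le1+h/2$ implies $s^2\le1+h$. Using this upper bound, $r^2=u^2(1+h)=1-h$, and Eq. (S18) gives the second entry of Eq. (4). The velocity prefactor obeys

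$$
\frac{s(1+r)}2=\frac{\sqrt{1+h}+\sqrt{1-h^2}}2\le1+\frac{h-h^2}4\le\frac{17}{16}.\tag{S23}
$$

Since $17\phi/16<1.1$ for $N_b\ge100$, Eq. (3) follows.

The energies entering $\zeta$ are intensive. If $V_{bc},V_{cc}\le\Lambda V_{bb}$ with $\Lambda\ge1$, then $\delta E/M\le2(\Lambda-1)E_T/N$, because at most a fraction $2x$ of all pairs contains an impurity. At $T=0$, placing atoms in the constant orbital gives $E_T/N\le\frac n2\int V_{bb}$ and $\mu\le n\int V_{bb}$. Here we use that the bosonic ground state is also the lowest state without any symmetry constraint. Thus $\zeta$ is bounded independently of the system size even for $M=1$. For $T>0$ and fixed $M$, the last term of $w$ grows as $T\ln N$.

## SV. Critical velocity and Rabi frequency

At $T=0$ the preceding proof used only $\langle\tilde H\rangle\le N\varepsilon$. For $u<1$ it therefore applies to the ground state of $\tilde H$. We now consider this ground state for $u>1$.

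Let $E_0=N\varepsilon_0$ be the ground-state energy of the $N_b$ host atoms, and let $E_0+ME_{\rm pol}$ be that of the mixture without light. As a trial state we take the real ground state of the mixture and boost every atom by the allowed wave vector $\mathbf k$ closest to $x\mathbf q$. Both $xq$ and $\sqrt3\pi/L$ bound $|\mathbf k-x\mathbf q|$, so $N|\mathbf k-x\mathbf q|^2/2m\le M\eta$ with $\eta=\sqrt3\pi v/2L$. Using $\hat\kappa\le1$ and $(1-x)mv^2/2=u^2U/\phi$ in Eq. (S5), the ground state obeys

$$
\langle\tilde H\rangle\le E_0+M\left(E_{\rm pol}+U-u^2U/\phi+\eta\right).\tag{S24}
$$

For a lower bound we choose $\lambda_c=1$ and $1/\lambda_b=1+\theta/y$ with $\theta>0$. Then $s^2=1+\theta$ and $\lambda_b\le2x/\theta$. From $H_b\ge\lambda_bK_b+(1-\lambda_b)E_0$ and Eq. (S16),

$$
\langle\tilde H\rangle\ge(1-\lambda_b)E_0+\mathcal K+\mathcal G-2us\sqrt{\mathcal{KG}}\ge E_0-\frac{2M\varepsilon_0}\theta-\left[u^2(1+\theta)-1\right]UM\kappa .\tag{S25}
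$$

Comparing the two bounds and using $\kappa\le1$ gives

$$
(u^2-1)U(1-\kappa)\le E_{\rm pol}+\frac{2\varepsilon_0}\theta+u^2U\theta+u^2U\left(1-\frac1\phi\right)+\eta .\tag{S26}
$$

The last two terms vanish in a large system. Minimizing over $\theta$ then proves Eq. (8).

A uniform shift of all momenta cannot lower a bosonic ground-state energy. This follows from the diamagnetic inequality $|(\nabla-i\mathbf k)\psi|\ge\big|\nabla|\psi|\big|$ [18]. The host part of the first form of Eq. (S5) is therefore at least $E_0$. By Eq. (S24), the kinetic energy per impurity in the center-of-mass frame is at most $E_{\rm pol}+U(1-\kappa)+\eta$. This is negligible compared with $U$ in the limit stated below Eq. (8), so the flow has stopped.

At fixed velocity, the transition accordingly occurs at the control field $\Omega_{\rm c}\simeq v\sqrt{m|\Delta|(1-x)/2}$.

The relation to Ref. [10] can be read off from the kinematics of a single polariton. Emitting $\nu$ Bogoliubov phonons of energy $\omega_k$ that share a momentum $Q$ requires

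$$
\frac{q^2}{2m}=\frac{(q-Q)^2}{2m}+\nu\,\omega_{Q/\nu}+U .\tag{S27}
$$

For $v\gg\nu c_{\rm s}$ we may set $\omega_k\simeq k^2/2m$, and the channel opens at $v_\nu=\sqrt{2U(1+1/\nu)/m}$. The case $\nu=1$ is the threshold of Ref. [10]. For $\nu\to\infty$ we have $\nu\omega_{Q/\nu}\to c_{\rm s}Q$, and the threshold tends to $c_{\rm s}+\sqrt{2U/m}$. This agrees with Eq. (2) up to relative corrections of order $c_{\rm s}/v_{\rm c}$. The kinematic estimate serves only as an interpretation and is not used in the proofs.

## SVI. Other host media

The first bound in Eq. (4) uses neither the statistics of the atoms, nor the dimension, nor the Gibbs form of the initial spatial state. It holds for any such state, with $N\varepsilon$ defined as $\langle\tilde H\rangle$, and in particular for fermions. It also covers hard cores. One may take as the spatial state the ground state for the potential $\max(V_{bb},V_{bc},V_{cc})$, in which case $\varepsilon$ is at most the energy per atom of that state.

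For bosons, a weaker bound holds for interactions of either sign. Let $E_{\rm mix}$ be the ground-state energy of the mixture without light. The diamagnetic inequality applied to Eq. (S5) gives $\tilde H\ge E_{\rm mix}+UM\hat\kappa-Mu^2U/\phi$, so that

$$
\kappa(t)\le u^2+\frac{N\varepsilon-E_{\rm mix}}{MU}.\tag{S28}
$$

For state-independent potentials at $T=0$ the last term vanishes. A fraction $1-u^2$ of the polariton then survives at all times, however strong the interactions are compared with $U$.

## SVII. Additional damping from spontaneous emission

By Eq. (S3), the evolution without photon scattering is generated by $H-i\Gamma$, where $\Gamma=(\gamma/|\Delta|)UM\hat\kappa\ge0$. Let $\psi_\gamma(t)$ and $\psi(t)$ evolve from the same state with and without $\Gamma$, using a purification if $T>0$. The scattering probability $P=1-\|\psi_\gamma\|^2$ obeys $\dot P=2\langle\psi_\gamma|\Gamma|\psi_\gamma\rangle$. The difference $\chi=\psi_\gamma-\psi$ obeys

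$$
\frac{d}{dt}\|\chi\|^2=-2\,{\rm Re}\langle\chi|\Gamma|\psi_\gamma\rangle=\langle\psi|\Gamma|\psi\rangle-\langle\psi_\gamma|\Gamma|\psi_\gamma\rangle-\langle\chi|\Gamma|\chi\rangle .\tag{S29}
$$

Dropping the last term, integrating, and applying Eq. (3) to $\psi$, we obtain

$$
P(t)+2\|\chi(t)\|^2\le2\int_0^t d\tau\,\langle\psi|\Gamma|\psi\rangle\le\frac{2\gamma}{|\Delta|}\,UM\zeta\,t .\tag{S30}
$$

Since $U\le\Omega^2/|\Delta|$, this proves Eq. (9). It also shows that the lossy evolution stays close in norm to that of Eq. (1) as long as the right side is small.
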